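\documentclass{llncs}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newcommand{\listed}{\ensuremath{\mathcal{L}}}
\newcommand{\Zq}{\ensuremath{\mathbb{Z}_q}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vin}{\operatorname{in}}
\newcommand{\vout}{\operatorname{out}}
\newtheorem{fact}{Fact}

\begin{document}

\title{Listing Odd and Even Chordless Cycles in Incremental Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Listing Odd and Even Chordless Cycles}
\institute{}
\maketitle

\begin{abstract}
  In the theory of perfect graphs and of balanced matrices, the
  chordless cycles that matter are singled out by a parity condition.
  Known algorithms list all chordless cycles efficiently, or find one
  hole of a given parity. They do not extend to listing the holes of a
  given parity, since it is NP-complete to decide whether such a hole
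  passes through a given vertex. We show that the odd holes of any
  $n$-vertex graph, and likewise its even holes, can be listed in order
  of length so that the first $k$ take $(n+k)^{O(1)}$ time. The same
  bound holds for the holes whose length is not a multiple of a given
  integer, for the minimal imperfect induced subgraphs of a graph, and
  for the minimal non-balanced submatrices of a $0,\pm1$ matrix.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A cycle of an undirected graph is \emph{chordless} if no edge of the
graph joins two of its nonconsecutive vertices. It is a \emph{hole} if
it also has at least four vertices. Much of the interest in holes
concerns their parity. The odd holes and their complements are the
minimal imperfect graphs~\cite{CRST06}, a similar condition on holes
characterizes the balanced matrices~\cite{Zambelli05}, and graphs
without even holes have a structure theory of their own~\cite{CCKV02}.

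This paper studies how to list only the odd holes, or only the even
holes, of a graph with $n$ vertices and $m$ edges. Without the parity
condition, Uno and Satoh~\cite{UnoSatoh14} spend $O(n+m)$ time per
chordless cycle, and Ferreira, Grossi, Rizzi, Sacomoto and
Sagot~\cite{FGRSS14} spend amortized $\tilde{O}(n)$ time. Filtering
their output can take exponential time even when nothing is left. For
instance, replacing each vertex of a long odd cycle by two adjacent
twins gives $2^{n/2}$ holes, none of them even.

We give a deterministic algorithm that lists the odd holes, or the even
holes, in order of length. After $k$ outputs, it needs $(n+k)^{O(1)}$
time to produce the next hole or to report that there is none. Both
problems are thus solvable in \emph{incremental polynomial
time}~\cite{JYP88}, and in particular in time polynomial in the size of
the input and the output. The algorithm also lists the holes whose
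length is not divisible by a given $q$, the minimal imperfect induced
subgraphs of a graph, and the minimal non-balanced submatrices of a
matrix. The exponent is an absolute constant, but a very large one. We
do not obtain a delay polynomial in $n$ alone.

To our knowledge, no output-polynomial algorithm was known for any of
these listing problems. Even finding one solution is difficult. Even
holes were first detected in polynomial time by Conforti, Cornu\'ejols,
Kapoor and Vu\v{s}kovi\'c~\cite{CCKV02}, and odd holes only much later,
by Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS20}. Polynomial
algorithms followed for a shortest odd or even
hole~\cite{CSS21short,CheongLu22,ChiuLaiLu22}, and for an odd or even
hole longer than a fixed constant~\cite{CSS21long,CookSeymour22}. Given
$k$ solutions, these algorithms can find another by deleting one vertex
from each in all possible ways, which takes $n^{k+O(1)}$ time. Our
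contribution is to make the dependence on $k$ polynomial. We build on
several ideas from these papers, and credit them where they are used.

\section{Preliminaries}
\label{sec:preliminaries}

Let $G=(V,E)$ be a finite simple undirected graph with $n=|V|$. For
$X\subseteq V$, we write $G[X]$ for the subgraph induced by $X$, and
$N[X]$ for the set of vertices that lie in $X$ or have a neighbour in
$X$. Two sets are \emph{anticomplete} if they are disjoint and no edge
joins them. We often identify a path or a hole with its vertex set, so
$|Q|$ is the number of vertices of a path $Q$. The \emph{interior} of a
path consists of its vertices other than its ends.

We treat all our problems at once. An \emph{instance} consists of $G$,
an integer $q\geq2$, edge labels $\sigma\colon E\to\Zq$, and a
forbidden value $\gamma\in\Zq$. The label $\sigma(H)$ of a subgraph $H$
is the sum of the labels of its edges. A hole $H$ is a \emph{target} if
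$\sigma(H)\neq\gamma$, and our task is to list the targets. We always
assume that the instance is \emph{admissible}, which means that one of
the following holds.
\begin{itemize}
\item[(A1)] $\gamma=0$, and there is no triangle of label $0$ whose
  three edges $e$ all satisfy $2\sigma(e)=0$.
\item[(A2)] There is no $\lambda\in\Zq$ with $2\lambda=\gamma$.
\end{itemize}
With $q=2$ and all labels equal to $1$, the choice $\gamma=0$ gives the
odd holes and satisfies (A1). The choice $\gamma=1$ gives the even holes
and satisfies (A2). Arithmetic in $\Zq$ is counted at unit cost.

As in~\cite{CookSeymour22}, we break ties by perturbed weights. The
$i$th vertex has weight $2^n+2^{i-1}$, and the weight of a set is the
sum of the weights of its vertices. Distinct sets have distinct weights,
and a set with fewer vertices is \emph{lighter}. The lightest path
between two connected vertices of $G[X]$ is therefore unique, chordless,
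and computable in polynomial time.

The algorithms of~\cite{UnoSatoh14,FGRSS14} fix a vertex, reduce the
problem to listing chordless $st$-paths, and extend a path only when
some solution is known to contain it. In~\cite{FGRSS14}, an arbitrary
path to $t$ certifies this. With a parity condition the scheme breaks
down. Bienstock~\cite{Bienstock91} proved that it is NP-complete to
decide whether a given vertex lies on a hole of a given parity, and
whether two given vertices are joined by a chordless path of a given
parity. Unless $\mathrm{P}=\mathrm{NP}$, the extension test is thus
intractable, and the odd chordless $st$-paths cannot be listed in
output-polynomial time.

\section{Our Approach and Key Ideas}
\label{sec:approach}

We assemble each new target from a bounded number of earlier targets and
lightest paths. In this section and in Section~\ref{sec:piercing}, $C$
is a fixed target and $\listed$ is the list of all targets lighter than
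$C$. The main tool is \emph{cleaning}, which goes back to Conforti and
Rao~\cite{ConfortiRao93}: one deletes vertices outside $C$ until the
pieces of $C$ become lightest paths.

\subsection{Recipes in place of certificates}
\label{sub:recipes}

A \emph{recipe} of size $r$ over $\listed$ is a sequence
$X_1,\ldots,X_r$ of subsets of $V$, in which each $X_h$ is one of the
following, for some $i,j<h$:
\begin{enumerate}
\item $V$, a single vertex, or the vertex set of a hole in $\listed$;
\item $X_i\cup X_j$, $X_i\setminus X_j$, or $N[X_i]$;
\item the lightest path between two chosen vertices in $G[X_i]$, if it
  exists.
\end{enumerate}
The recipe \emph{produces} $X_r$. We call a set \emph{cheap} if it is
produced by a recipe of size $O(1)$. A statement such as ``if $U$ is
cheap then $I$ is cheap'' means that the size needed for $I$ is bounded
by a function of the size needed for $U$. All such bounds are
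independent of the instance and of $C$.

There are only $(n+|\listed|)^{O(1)}$ recipes of bounded size, so an
algorithm can try them all. Our goal is therefore to prove that $C$ is
cheap. In the proof we are free to make choices that depend on $C$. We
may assume that $|C|>10$.

A subpath of a cheap chordless path is cheap, being the lightest path
between its ends inside that path. The same holds for a subpath of a
cheap hole, as we may first delete a vertex that the subpath misses.

\subsection{Long arcs and collars}
\label{sub:collars}

Fix an orientation of $C$. An \emph{arc} is a subpath of $C$, and
$[u,v]$ is the arc that runs from $u$ to $v$ in this orientation. The
words first, last, before and after, applied to vertices of an arc,
refer to the same orientation.

An arc is \emph{short} if it has at most $10$ vertices or is a subpath
of a hole in $\listed$. Otherwise it is \emph{long}. Short arcs are
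cheap, however many vertices they have. An arc containing a long arc is
long, and an arc containing all the vertices of $C$ is long. The
definition immediately gives the following.

\begin{fact}
  \label{fact:label}
  A hole that is lighter than $C$ and contains a long arc has label
  $\gamma$.
\end{fact}

This is the only property of $\listed$ that we need. Most of the holes
to which we apply it have at most three vertices outside $C$. Such a
hole is lighter than $C$ if it omits four vertices of $C$, and in
particular if it omits the interior of a long arc.

In~\cite{CSS21long,CookSeymour22}, a path is long when its length
exceeds a fixed constant. Here the threshold is set by the holes already
listed. A second difference is that those algorithms first test for
certain configurations, such as long pyramids or long thetas, and stop
if they find one. A listing algorithm cannot stop there, so we prove all
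our cleaning lemmas from Fact~\ref{fact:label} and admissibility alone.

The \emph{collar} $B(c)$ of a vertex $c\in C$ is the union of the
shortest long arc starting at $c$ and the shortest long arc ending at
$c$. Each of the two is a short arc plus one vertex, so collars are
cheap. A vertex $y\notin C$ \emph{avoids} $c$ if it has no neighbour in
$B(c)$. It avoids a subset of $C$ if it avoids each of its vertices.

\begin{fact}
  \label{fact:avoid}
  If $y$ avoids $c$, then every arc containing $c$ and a neighbour of
  $y$ is long.
\end{fact}

We use Fact~\ref{fact:avoid} throughout without further mention. The
next fact lets us delete neighbourhoods while sparing a part of $C$.

\begin{fact}
  \label{fact:spare}
  Let $I$ be an arc or $C$ itself. Let $X$ be the union of $O(1)$ cheap
  arcs and a cheap set $X'\subseteq V\setminus C$. If only $O(1)$
  vertices of $I$ have a neighbour in $X'$, then $N[X]\setminus I$ is
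  cheap.
\end{fact}

Indeed, since $C$ is chordless, $N[X]\cap I$ consists of $O(1)$ subarcs
of cheap arcs and $O(1)$ further vertices.

\subsection{Shortcuts and detours}
\label{sub:shortcuts}

We first study two reasons why an arc may fail to be a lightest path.
The first is a path across $C$. Paths of a similar kind are cleaned
in~\cite{CKS05}.

A \emph{shortcut} is a chordless path $Q$ disjoint from $C$, with
(possibly equal) ends $r$ and $r'$, together with two disjoint arcs $F$
and $F'$, its \emph{feet}, such that:
\begin{enumerate}
\item the ends of $F$ are adjacent to $r$, and those of $F'$ to $r'$;
\item every edge between $Q$ and $C$ joins $r$ to $F$ or $r'$ to $F'$;
\item each of the two minimal arcs joining $F$ to $F'$ has more than
  $|Q|$ interior vertices.
\end{enumerate}
These two arcs are the \emph{sides} of $Q$. Each side forms with $Q$ a
hole shorter than $C$. Two shortcuts are \emph{independent} if their
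paths are anticomplete and every arc that meets a foot of each is long.
In particular, their feet are disjoint.

\begin{lemma}
  \label{lem:three}
  There are no three pairwise independent shortcuts $Q_1,Q_2,Q_3$ such
  that more than $6\max_i|Q_i|$ vertices of $C$ lie outside their feet.
\end{lemma}
\begin{proof}
  Given such shortcuts, we show that $\sigma(C)=\gamma$, which is a
  contradiction.

  Suppose first that two of them do not cross: say both feet of $Q_2$
  lie in a side $S_1$ of $Q_1$. Then both feet of $Q_1$ lie in a side
  $S_2$ of $Q_2$. We have $S_1\cup S_2=C$, and $S_1\cap S_2$ consists of
  two long arcs. Let $H_i$ be the hole formed by $Q_i$ and $S_i$, and
  let $H$ be the hole formed by $Q_1$, $Q_2$ and $S_1\cap S_2$. All
  three are shorter than $C$, so Fact~\ref{fact:label} gives
  \[
    \sigma(C)=\sigma(H_1)+\sigma(H_2)-\sigma(H)=\gamma .
  \]

  Otherwise the feet appear in the cyclic order
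  $F_1,F_2,F_3,F_1',F_2',F_3'$. Let $J_1,\ldots,J_6$ be the long arcs
  joining consecutive feet, with $J_1$ running from $F_1$ to $F_2$.
  After a cyclic renaming, $J_3$ and $J_6$ together have more than
  $2\max_i|Q_i|$ interior vertices. Consider the holes with vertex sets
  \begin{gather*}
    H_{12}=Q_1\cup Q_2\cup J_1\cup J_4,\qquad
    H_{23}=Q_2\cup Q_3\cup J_2\cup J_5,\\
    H_{13}=Q_1\cup Q_3\cup(J_1\cup F_2\cup J_2)\cup(J_4\cup F_2'\cup J_5).
  \end{gather*}
  They omit the interiors of $J_3$ and $J_6$, so they are shorter than
  $C$. Let $H$ and $H'$ be the holes formed by $Q_2$ and its two sides,
  and let $\mu$ be the total label of the edges they use outside $C$,
  counted with multiplicity. Then
  \begin{align*}
    \sigma(H)+\sigma(H')&=\mu+\sigma(C)-\sigma(F_2)-\sigma(F_2'),\\
    \sigma(H_{12})+\sigma(H_{23})-\sigma(H_{13})&=\mu-\sigma(F_2)-\sigma(F_2').
  \end{align*}
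  All five holes have label $\gamma$ by Fact~\ref{fact:label}.
  Subtracting gives $\sigma(C)=\gamma$. \qed
\end{proof}

The second reason is a lighter \emph{detour} that touches $C$ only along
one arc. If that arc is cheap, the detour reveals all of $C$. This
adapts the jewel argument of~\cite{CCLSV05,CSS21long}.

\begin{lemma}
  \label{lem:detour}
  Let $A$ be a cheap arc, and let $X\subseteq V\setminus C$ be a cheap
  set with no neighbour in $C\setminus A$. If $A$ is not the lightest
  path between its ends in $G[A\cup X]$, then $C$ is cheap.
\end{lemma}
\begin{proof}
  Write $A=[u,v]$, and let $A'$ be the lightest $uv$-path in
  $G[A\cup X]$. Let $u'$ be the predecessor of $u$ on $C$, and let
  $[v,v']$ be the shortest long arc starting at $v$. If $A\cup[v,v']$
  misses at most two vertices of $C$, we are done. Otherwise put
  $K=[u',v']$ and $J=[v',u']$, and obtain the chordless path $K'$ from
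  $K$ by replacing $A$ with $A'$. Both $K$ and $K'$ are cheap and
  contain the long arc $[v,v']$. The hole $K'\cup J$ is lighter than
  $C=K\cup J$, so it has label $\gamma$. Hence
  $\sigma(K')\neq\sigma(K)$.

  Let $W$ consist of $u'$, $v'$, and the vertices anticomplete to the
  interiors of $K$ and $K'$. This set is cheap and contains $J$. Let
  $J'$ be the lightest $v'u'$-path in $G[W]$. If $J'\neq J$, then
  $K\cup J'$ and $K'\cup J'$ are holes lighter than $C$ that contain
  $[v,v']$ and have different labels, contrary to
  Fact~\ref{fact:label}. So $C=K\cup J'$ is cheap. \qed
\end{proof}

\subsection{Recovery of a clean arc}
\label{sub:recovery}

A vertex outside $C$ is \emph{major} if its neighbours on $C$ cannot be
covered by two arcs of at most three vertices each. We show that major
vertices are the only real obstacle. In their absence, an attempt to
recover an arc by lightest paths either succeeds or exposes a shortcut.

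\begin{lemma}
  \label{lem:attempt}
  Let $U$ be a cheap set without major vertices, and let $I\subseteq U$
  be an arc with $|I|\leq|C|/2$. Then either $I$ is cheap, or there is a
  cheap shortcut $Q\subseteq U$ with $|Q|\leq|C|/100$ whose feet have at
  most $7$ vertices each.
\end{lemma}
\begin{proof}
  Call a subarc of $I$ \emph{bad} if it contains none of the first $20$
  and last $20$ vertices of $I$, and is not the lightest path between
  its ends in $G[U]$. If there is no bad arc, $I$ is cheap. Otherwise
  take a bad arc with the least number $D$ of edges. Let $u,v$ be its
  ends and let $T$ be the lightest $uv$-path in $G[U]$. The path $T$ is
  cheap and has at most $D$ edges.

  By the choice of $D$, every subarc of $I$ with at most $100D$ vertices
  is the union of at most $100$ lightest paths of $G[U]$ and $40$
  vertices, and so is cheap. We may thus assume that $|I|>100D$. We may
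  also assume that no subpath of $T$ is a shortcut with feet of at most
  $7$ vertices, since such a subpath would satisfy the lemma. We show
  that $T$ then contains a detour.

  Call $t\in T$ \emph{attached} if $t\in N[C]$. Its \emph{attachments}
  are $t$ itself if $t\in C$, and its neighbours on $C$ otherwise. They
  lie in an arc of at most $7$ vertices, because $t$ is neither major
  nor a one-vertex shortcut with feet of at most three vertices. Let
  $t,t'$ be consecutive attached vertices of $T$, at distance
  $\delta\geq1$ along $T$, and let $z,z'$ be attachments of $t,t'$
  respectively. We claim that their distance along $C$ satisfies
  \begin{equation}
    \label{eq:speed}
    d_C(z,z')\leq\delta+14 .
  \end{equation}
  If $t$ or $t'$ is on $C$, then they are adjacent and
  $d_C(z,z')\leq6$. Otherwise let $F,F'$ be smallest arcs containing
  their attachments. The subpath of $T$ from $t$ to $t'$ has $\delta+1$
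  vertices and is not a shortcut with feet $F,F'$. So $F$ and $F'$ are
  at distance at most $\delta+2$, and~\eqref{eq:speed} follows.

  Since $\delta+14\leq15\delta$, all attachments of vertices of $T$ lie
  in an arc $\Omega$ of $30D+1$ vertices. Both $I$ and $C\setminus I$
  have more than $100D$ vertices. Hence $A=\Omega\cap I$ is a cheap arc,
  and $\Omega$ extends beyond at most one end of $I$.

  If all the attachments lie in $A$, then Lemma~\ref{lem:detour} applies
  with $X=T\setminus A$. Otherwise, number the vertices of $I$ as
  $1,2,\ldots$ from the end beyond which $\Omega$ extends. Name $u,v$ so
  that $v$ has the larger number, which is then at least $D+21$.
  Traverse $T$ from $u$ to $v$. Let $t$ be the last vertex with an
  attachment outside $I$, and let $t'$ be the next attached vertex,
  $\delta$ steps later. By~\eqref{eq:speed}, an attachment $z'$ of $t'$
  has number at most $\delta+14$. So the subarc of $A$ between $z'$ and
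  $v$ has at least $D-\delta+7$ edges. On the other hand, the walk that
  goes from $z'$ to $t'$ and follows $T$ to $v$ has at most $D-\delta+1$
  edges. Thus Lemma~\ref{lem:detour} applies with $X=T'\setminus A$,
  where $T'$ is the subpath of $T$ from $t'$ to $v$.

  In both cases $C$ is cheap, and hence so is $I$. \qed
\end{proof}

\begin{lemma}
  \label{lem:recovery}
  If $U$ is a cheap set without major vertices, then every arc
  $I\subseteq U$ is cheap.
\end{lemma}
\begin{proof}
  Splitting $I$ into three parts, we may assume that $|I|\leq|C|/2$. Put
  $U_1=U$ and apply Lemma~\ref{lem:attempt} to $U_i$ and $I$, for
  $i=1,2,3$. If it shows that $I$ is cheap, we stop. Otherwise it gives
  a shortcut $Q_i$. Let $B_i$ be the union of the feet of $Q_i$ and the
  collars of their ends, and put
  \[
    U_{i+1}=U_i\setminus\bigl(N[Q_i\cup B_i]\setminus C\bigr).
  \]
  This set contains $I$, and it is cheap by Fact~\ref{fact:spare}.

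  Suppose that we obtain three shortcuts, and let $i<j$. Then $Q_j$ is
  anticomplete to $Q_i\cup B_i$. So any arc that meets a foot of $Q_i$
  and contains a neighbour of $Q_j$ is long. The feet of $Q_j$ have at
  most $7$ vertices, so they are disjoint from those of $Q_i$, and it
  follows that $Q_i$ and $Q_j$ are independent. Finally $|C|\geq100$, so
  at least $|C|-42>6|C|/100$ vertices lie outside the six feet. This
  contradicts Lemma~\ref{lem:three}. \qed
\end{proof}

\subsection{Links between major vertices}
\label{sub:links}

Let $u,v$ be distinct vertices outside $C$. A \emph{$uv$-link} is a
minimal arc containing a neighbour of $u$ and a neighbour of $v$. It may
be a single common neighbour. A link is the interior of a path from $u$
to $v$, and by the \emph{label of the link} we mean the label of this
whole path. If $u$ and $v$ are nonadjacent, two anticomplete links form
with them a hole, whose label is the sum of the labels of the links.

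\begin{fact}
  \label{fact:theta}
  Suppose that $u,v$ are nonadjacent and have three pairwise
  anticomplete links, two of which are long. Then the three links have
  the same label $\lambda$, and $2\lambda=\gamma$.
\end{fact}

Indeed, the hole formed by any two of the links contains a long arc. It
omits the third link and three vertices that separate the links, so it
has label $\gamma$.

A \emph{gap} of a major vertex $x$ is an arc $P=[a,b]$ with $a\neq b$ in
which $a$ and $b$ are the only neighbours of $x$. The opposite arc
$R=[b,a]$ contains all the neighbours of $x$ on $C$. As $x$ is major,
one of them, say $x^*$, is at distance at least $3$ from both ends of
$R$. In particular, a long gap forms with $x$ a hole shorter than $C$,
which has label $\gamma$.

Let $M(x,P)$ be the set of major vertices outside $N[x]$ that avoid $a$
and $b$ and have a neighbour in $P$. For $y\in M(x,P)$, let $f(y)$ and
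$l(y)$ be its first and last neighbours in $P$. The arcs $[a,f(y)]$ and
$[l(y),b]$ are long $xy$-links. We call them the \emph{outer links} of
$y$.

\begin{lemma}
  \label{lem:links}
  Every $y\in M(x,P)$ has the following properties.
  \begin{enumerate}
  \item It has a neighbour in $R$.
  \item Its outer links have the same label $\lambda(y)$, and every
    $xy$-link contained in $R$ has label $\gamma-\lambda(y)$.
  \item If $2\lambda(y)\neq\gamma$, then $f(y)$ and $l(y)$ are equal or
    adjacent.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that $y$ has no neighbour in $R$. Then $[l(y),f(y)]$ is a gap
  of $y$, and $[f(y),l(y)]$ has at least $7$ vertices. Let $H_x$ be the
  hole formed by $x$ and $P$, let $H_y$ be formed by $y$ and
  $[l(y),f(y)]$, and let $H$ be formed by $x$, $y$ and the outer links.
  Fact~\ref{fact:label} applies to all three, and gives the
  contradiction $\sigma(C)=\sigma(H_x)+\sigma(H_y)-\sigma(H)=\gamma$.

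  Next, let $L\subseteq R$ be an $xy$-link, and let $r$ be the neighbour
  of $y$ in $L$. If $L\subseteq[b,r]$, then $L$ is anticomplete to
  $[a,f(y)]$. The hole formed by these two links omits the interior of
  the long arc $[f(y),b]$, so their labels sum to $\gamma$. Otherwise
  $L\subseteq[r,a]$, and the same holds with the other outer link.
  Moreover, the subarc of $R$ between $x^*$ and a neighbour of $y$
  contains a link $L^*$ that is anticomplete to both outer links, so the
  argument applies to $L^*$ with either of them. This proves item~2.

  Finally, if $[f(y),l(y)]$ has an interior vertex, then
  Fact~\ref{fact:theta} applies to $L^*$ and the outer links. This
  proves item~3. \qed
\end{proof}

The vertices not covered by item~3 may have many neighbours in $P$. We
remove them with a bounded number of collars. The next lemma plays the
role of the heavy edge of~\cite{CSSS20} and of the bounded set of paths
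of~\cite{CSS21long}.

\begin{lemma}
  \label{lem:piercing}
  For every major vertex $x$ and every gap $P$ of $x$, there is a set
  $S(x,P)$ of at most $39$ vertices of $C$ such that each $y\in M(x,P)$
  that avoids $S(x,P)$ satisfies $2\lambda(y)\neq\gamma$.
\end{lemma}
\begin{proof}
  The proof is given in Section~\ref{sec:piercing}.
\end{proof}

\subsection{Cleanup of a largest gap}
\label{sub:cleanup}

Suppose that there is a major vertex. Following an idea
of~\cite{CSSS20}, choose a major vertex $x$ and a gap $P=[a,b]$ of $x$
with $|P|$ as large as possible. Every major vertex has a neighbour in
$P$, since otherwise it would have a larger gap. It will therefore be
enough to recover $P$.

\begin{lemma}
  \label{lem:cleanup}
  Some cheap set contains $P$ and contains no major vertex.
\end{lemma}
\begin{proof}
  Let $S_0=\{a,b\}\cup S(x,P)$, and let $Y_1$ be the set of major
  vertices outside $N[x]$ that avoid $S_0$. Then $Y_1\subseteq M(x,P)$.
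  By Lemmas~\ref{lem:links} and~\ref{lem:piercing}, for each $y\in Y_1$
  the arc $[f(y),l(y)]$ has at most two vertices. Let $s(y)$ and $t(y)$
  be the first and last neighbours of $y$ in $R=[b,a]$. As $y$ is major,
  $[s(y),t(y)]$ has at least four vertices. Also, $y$ is a one-vertex
  shortcut with feet $[f(y),l(y)]$ and $[s(y),t(y)]$, because its sides
  contain $a$ or $b$ and are therefore long.

  For $i=1,2$, we stop if $Y_i$ is empty, and otherwise proceed as
  follows. Choose $y_i\in Y_i$ with $s(y_i)$ as late as possible on $R$.
  Consider its gap $P_i=[l(y_i),s(y_i)]$, and put
  \[
    S_i=\{f(y_i),l(y_i),s(y_i),t(y_i)\}\cup S(y_i,P_i).
  \]
  Let $Y_{i+1}$ consist of the vertices of $Y_i\setminus N[y_i]$ that
  avoid $S_i$.

  We claim that $t(z)$ is before $s(y_i)$ on $R$, for every
  $z\in Y_{i+1}$. By the choice of $y_i$ we have $s(z)\in P_i$, so
  $z\in M(y_i,P_i)$. Let $L$ be the outer link of $z$ in $P_i$ that ends
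  at $s(y_i)$. It is long and lies in the interior of $R$. Suppose that
  $t(z)$ is after $s(y_i)$. Then both $t(z)$ and $t(y_i)$ are at least
  two steps after $s(y_i)$, so the subarc of $R$ between them contains a
  $y_iz$-link anticomplete to $L$. The interior of $P$ contains a third
  $y_iz$-link, which is long because it contains $f(y_i)$ or $l(y_i)$.
  By Fact~\ref{fact:theta}, twice the label of $L$ is $\gamma$. As $z$
  avoids $S(y_i,P_i)$, this contradicts Lemma~\ref{lem:piercing}.

  By the claim, the feet of $z$ are disjoint from those of $y_i$. Since
  $z$ avoids the ends of the latter, $y_i$ and $z$ are independent
  shortcuts. A vertex of $Y_3$ would thus give, with $y_1$ and $y_2$,
  three pairwise independent one-vertex shortcuts. A long arc between
  consecutive feet has more than six interior vertices, so
  Lemma~\ref{lem:three} rules this out. Hence one of $Y_1,Y_2,Y_3$ is
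  empty.

  Let $X$ consist of $x$, the chosen vertices $y_i$, and the collars of
  the vertices in the chosen sets $S_i$, including $S_0$. We have shown
  that $N[X]$ contains every major vertex. Each of $x,y_1,y_2$ has at
  most two neighbours in $P$. By Fact~\ref{fact:spare}, the set
  $V\setminus(N[X]\setminus P)$ is cheap, and it has the required
  properties. \qed
\end{proof}

\begin{lemma}
  \label{lem:cheap}
  There is an absolute constant $\kappa$ such that, in every admissible
  instance, each target $C$ is produced by a recipe of size at most
  $\kappa$ over the list of the targets lighter than $C$.
\end{lemma}
\begin{proof}
  If there is no major vertex, put $U=V$. Otherwise, the gap $P$ is
  cheap by Lemmas~\ref{lem:cleanup} and~\ref{lem:recovery}, and we put
  $U=V\setminus(N[P]\setminus C)$, which is cheap by
  Fact~\ref{fact:spare}. In both cases $U$ contains $C$ and no major
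  vertex. Since $C$ is the union of two arcs, Lemma~\ref{lem:recovery}
  shows that $C$ is cheap. \qed
\end{proof}

\section{Listing Algorithm}
\label{sec:algorithm}

Lemma~\ref{lem:cheap} leads to Algorithm~\ref{alg:list}. It stores the
holes output so far in $\listed$. In each round it evaluates all recipes
of size at most $\kappa$, and outputs the lightest new target among
their results.

\begin{algorithm}
\caption{$\mathtt{list\_target\_holes}(G,q,\sigma,\gamma)$}
\label{alg:list}
$\listed:=\emptyset$\;
\While{true}{
  $\mathcal{F}:=\emptyset$\;
  \ForEach{recipe of size at most $\kappa$ over $\listed$}{
    $X:=$ the set produced by the recipe\;
    \If{$G[X]$ is a hole, $\sigma(G[X])\neq\gamma$ and $G[X]\notin\listed$}{
      add $G[X]$ to $\mathcal{F}$\;
    }
  }
  \If{$\mathcal{F}=\emptyset$}{
    \textbf{stop}\;
  }
  output the lightest hole of $\mathcal{F}$ and add it to $\listed$\;
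}
\end{algorithm}

For example, take the odd holes of the doubled cycle of
Section~\ref{sec:introduction}. Each hole but the first arises from a
lighter hole $H$ by exchanging a vertex $u$ for its twin $u'$, so the
recipe $(H\setminus\{u\})\cup\{u'\}$ finds it. In general the earlier
holes are used less directly: they supply the collars whose
neighbourhoods are deleted before lightest paths are computed.

\begin{theorem}
  \label{thm:correctness}
  On an admissible instance, Algorithm~\ref{alg:list} outputs exactly
  the targets, each once, in nondecreasing order of length.
\end{theorem}
\begin{proof}
  We show by induction that, after $k$ rounds with an output, $\listed$
  consists of the $k$ lightest targets. Only targets outside $\listed$
  enter $\mathcal{F}$, so the algorithm stops if no target remains.
  Otherwise let $C$ be the lightest remaining target. Then $\listed$ is
  the list of all targets lighter than $C$, so $C\in\mathcal{F}$ by
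  Lemma~\ref{lem:cheap}, and $C$ is output next. The order by weight
  refines the order by length. \qed
\end{proof}

\begin{theorem}
  \label{thm:complexity}
  After $k$ outputs, Algorithm~\ref{alg:list} takes $(n+k)^{O(1)}$ time
  to produce the next output or to stop. The exponent does not depend on
  $q$, $\sigma$ or $\gamma$.
\end{theorem}
\begin{proof}
  There are $O(n^2+k)$ choices for each step of a recipe of size at most
  $\kappa$, and hence $O((n^2+k)^\kappa)$ such recipes. The weights have
  $O(n)$ bits, so each recipe can be evaluated, and its result tested,
  in time polynomial in $n+k$. \qed
\end{proof}

\begin{corollary}
  \label{cor:applications}
  Each of the following families can be listed in nondecreasing order of
  size in incremental polynomial time:
  \begin{enumerate}
  \item the odd holes of a graph;
  \item the even holes of a graph;
  \item the holes of a graph whose length is not divisible by a given
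    $q$;
  \item the minimal imperfect induced subgraphs of a graph;
  \item the minimal non-balanced submatrices of a $0,\pm1$ matrix.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The instances for items~1 and~2 were given in
  Section~\ref{sec:preliminaries}. For item~3 with $q>2$, label every
  edge by $1$ and take $\gamma=0$. Then (A1) holds because $2\neq0$ in
  $\Zq$.

  By the strong perfect graph theorem~\cite{CRST06}, the vertex sets in
  item~4 are those of the odd holes of $G$ and of its complement. We run
  the algorithm on both graphs and merge the two sorted outputs. We
  discard the $O(n^5)$ holes of length $5$ in the complement, as their
  vertex sets also induce holes of $G$.

  A $0,\pm1$ matrix is balanced if it has no square submatrix with
  exactly two nonzero entries in each row and column and with entry sum
  $2$ modulo $4$ (see~\cite{Zambelli05}). Form the bipartite graph on
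  the rows and columns whose edges are the nonzero entries, and use the
  entries as labels in $\mathbb{Z}_4$. A submatrix as above induces a
  disjoint union of holes. Each has label $0$ or $2$, and at least one
  has label $2$. So the minimal non-balanced submatrices correspond
  exactly to the holes of nonzero label. There are no triangles, so (A1)
  holds. \qed
\end{proof}

\begin{remark}
  It matters that only one label is forbidden. Deciding whether a hole
  passes through two given nonadjacent vertices is
  NP-complete~\cite{Bienstock91}. Label the edges at these two vertices
  by $1$ in $\mathbb{Z}_3$, and all other edges by $0$. The holes through
  both vertices are then exactly those whose label is neither $0$
  nor~$2$.
\end{remark}

\section{Piercing Analysis}
\label{sec:piercing}

It remains to prove Lemma~\ref{lem:piercing}. Fix a major vertex $x$ and
any gap $P=[a,b]$ of $x$, let $R=[b,a]$, and put
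\[
  Y=\{y\in M(x,P): 2\lambda(y)=\gamma\}.
\]
A subset of $C$ \emph{pierces} $Z\subseteq Y$ if no member of $Z$ avoids
it. We must pierce $Y$ with at most $39$ vertices. We may assume that
$Y\neq\emptyset$. Then $P$ is long and (A2) fails, so (A1) holds and
$\gamma=0$. The proof has the following steps.
\begin{enumerate}
\item We assign a value to the long stretches of $R$ on which a given
  major vertex has no neighbour. The values at the two ends of $R$
  differ by $\sigma(C)$.
\item We show that overlapping stretches have equal values, apart from
  one exceptional situation.
\item If piercing by one vertex fails, overlapping stretches lead from
  one end of $R$ to the other. So the exception occurs, and we use it to
  choose the piercing set.
\end{enumerate}

Every hole used in this section contains a long arc and has at most
three vertices outside $C$. It is either formed by a major vertex and
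one of its gaps, or it omits the interior of a long subarc of $P$. By
Fact~\ref{fact:label}, \emph{all these holes have label $0$}.

We begin by simplifying the labels. For each $y\in Y$, add $\lambda(y)$
to the label of every edge at $y$. Since $2\lambda(y)=0$, this changes
the label of no cycle and preserves (A1). By Lemma~\ref{lem:links}, we
now have the following.

\begin{fact}
  \label{fact:zero}
  For each $y\in Y$, the outer links of $y$ and all the $xy$-links
  contained in $R$ have label $0$.
\end{fact}

Let $a'$ be the predecessor of $a$ on $C$ if that vertex is adjacent to
$x$, and let $a'=a$ otherwise. Put $R'=[b,a']$, and let $b_1$ and $a_1$
be the first and last neighbours of $x$ in the interior of $R'$. They
exist because $x^*$ lies there. We put $a'$, $a_1$ and $b_1$ in the
piercing set. We divide the vertices $y\in Y$ that avoid these three
into two \emph{classes}, by the parity of $|[a,f(y)]|$. It now suffices
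to pierce each class with $18$ vertices.

Let $Z$ be any subset of one class. For $u\in Z\cup\{x\}$, a
\emph{segment} of $u$ is a maximal subarc of $R'$ with no neighbour of
$u$ in its interior, and $u$ is its \emph{owner}. Each end of a segment
is adjacent to the owner or is an end of $R'$, and at least one end is
adjacent to the owner. For a neighbour $r\in R'$ of $u$, put
\[
  \vin(u,r)=\sigma([b,r])+\sigma(ur),\qquad
  \vout(u,r)=\sigma([b,r])-\sigma(ur).
\]
If $[c,d]\subseteq R'$ is a $u'u$-link with $c$ adjacent to $u'$ and $d$
adjacent to $u$, then its label is
\begin{equation}
  \label{eq:link}
  \vin(u,d)-\vout(u',c).
\end{equation}
The \emph{value} $\val(g)$ of a long segment $g=[c,d]$ of $u$ is
$\vout(u,c)$ if $u$ is adjacent to $c$, and $\vin(u,d)$ if $u$ is
adjacent to $d$. When both apply they agree, since the hole formed by
$u$ and $g$ has label $0$.

A \emph{piece} is a long segment of $x$, or a long segment of a member
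of $Z$ that has a neighbour of $x$ in its interior. Every long segment
of a member of $Z$ is contained in a piece, namely itself or a segment
of $x$.

\begin{lemma}
  \label{lem:ends}
  Let $g$ be a piece that contains a segment of a member of $Z$. If $g$
  starts at $b$, then $\val(g)=\sigma(xb)$. If $g$ ends at $a'$, then
  $\val(g)=\sigma(xb)+\sigma(C)$.
\end{lemma}
\begin{proof}
  Let $y\in Z$, and let $s$ and $t$ be its first and last neighbours in
  $R$. The hole formed by $y$ and $[l(y),s]$ has label $0$, as does the
  outer link $[l(y),b]$. Subtracting gives $\vin(y,s)=\sigma(xb)$.
  Similarly, the gap $[t,f(y)]$ and the outer link $[a,f(y)]$ give
  \[
    \vout(y,t)=\sigma(R)-\sigma(xa)=\sigma(xb)+\sigma(C),
  \]
  where the last step uses $\sigma(xa)+\sigma(P)+\sigma(xb)=0$. This
  settles the pieces owned by members of $Z$.

  If $x$ owns $g$, then $g$ is $[b,b_1]$ or $[a_1,a']$. It contains a
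  neighbour of some $y\in Z$, and $y$ is adjacent to neither end of $g$.
  So $[b,s]$, respectively $[t,a']$, is an $xy$-link. By
  Fact~\ref{fact:zero} and~\eqref{eq:link}, $\val(g)$ equals
  $\vin(y,s)$, respectively $\vout(y,t)$. \qed
\end{proof}

We write $<$ for the order along $R'$. Two pieces $g=[c_0,d]$ and
$g'=[c,d_0]$ \emph{cross} if $c_0<c<d<d_0$ and $[c,d]$ is long; see
Fig.~\ref{fig:cross}. Their owners are then distinct, and $[c,d]$ is a
link between them. By~\eqref{eq:link}, its label is $\val(g)-\val(g')$.

\begin{figure}
\centering
\begin{tikzpicture}[vertex/.style={circle,draw,fill=black,inner sep=1.5pt}]
  \draw (0,0)--(10,0);
  \draw[line width=2pt] (4,0)--(6,0);
  \node[vertex,label=below:$b$] at (0,0) {};
  \node[vertex,label=below:$c_0$] (c0) at (1.5,0) {};
  \node[vertex,label=above:$c$] (c) at (4,0) {};
  \node[vertex,label=below:$d$] (d) at (6,0) {};
  \node[vertex,label=above:$d_0$] (d0) at (8.5,0) {};
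  \node[vertex,label=below:$a'$] at (10,0) {};
  \node[vertex,label=above:$y$] (y) at (3.75,1) {};
  \node[vertex,label=below:$y'$] (yp) at (6.25,-1) {};
  \draw (c0)--(y)--(d);
  \draw (c)--(yp)--(d0);
\end{tikzpicture}
\caption{Crossing pieces $[c_0,d]$ of $y$ and $[c,d_0]$ of $y'$. Their
  overlap is a long $yy'$-link.}
\label{fig:cross}
\end{figure}

\begin{lemma}
  \label{lem:cross}
  Two crossing pieces have the same value if one of them is owned by
  $x$, or if their owners $y,z\in Z$ satisfy $f(y)\neq f(z)$. In the
  latter case, if $yz$ is an edge then $\sigma(yz)=0$.
\end{lemma}
\begin{proof}
  Let $L$ be the overlap. We must show that this link has label $0$. If
  $x$ is an owner, this is Fact~\ref{fact:zero}. Otherwise name the
  owners so that $f(y)$ is before $f(z)$ on $P$. As they belong to the
  same class, $f(z)$ is at least two steps after $f(y)$.

  The interior of the piece of $y$ contains a neighbour of $x$, and also
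  a neighbour of $z$, namely an end of $L$. So it contains an $xz$-link
  $L_1$, in which $y$ has no neighbour. The predecessor of $a$ is not in
  $L_1$: either it equals $a'$, or it is the last interior vertex of
  $R'$ and is adjacent to neither $x$ nor $z$. Hence $L_1$ is
  anticomplete to $P\setminus\{b\}$. Let $L_0=[a,f(y)]$. This is an
  $xy$-link in which $z$ has no neighbour. Both $L_0$ and $L_1$ have
  label $0$.

  If $yz$ is an edge, the hole through $x,L_0,y,z,L_1$ shows that
  $\sigma(yz)=0$. The hole formed by $y$, $z$ and $L$ then shows that
  $L$ has label $0$.

  Suppose that $y$ and $z$ are nonadjacent. It suffices to find a
  $yz$-link $L_2$ of label $0$ in the interior of $P$, since $y,L_2,z,L$
  then form a hole. If $l(y)$ is at most one step after $f(y)$, take
  $L_2=[l(y),f(z)]$. Its label is the sum of the labels of the outer
  links $[l(y),b]$ and $[a,f(z)]$, minus the label of the hole formed by
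  $x$ and $P$, and so is $0$. Otherwise both $l(y)$ and $f(z)$ are at
  least two steps after $f(y)$. The subarc of $P$ between them contains
  a $yz$-link $L_2$ anticomplete to $L_0$. The hole through
  $x,L_0,y,L_2,z,L_1$ shows that $L_2$ has label $0$. \qed
\end{proof}

We now combine the two lemmas.

\begin{lemma}
  \label{lem:pair}
  There is a set $S$ of at most six vertices of $C$ with the following
  property. Either $S$ pierces $Z$, or there are $y,y'\in Z$ such that
  every member of $Z$ that avoids $S$ is joined to $y$ or to $y'$ by an
  edge of label $0$.
\end{lemma}
\begin{proof}
  We may assume that every vertex of $R'$ is avoided by some member of
  $Z$. Call a piece \emph{maximal} if its arc is not properly contained
  in the arc of another piece. We build a sequence of maximal pieces in
  which consecutive ones cross.

  Let $g_1$ be a maximal piece containing the first segment of some
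  member of $Z$. Suppose that $g_i=[c_0,d]$ with $d\neq a'$. Take
  $z\in Z$ avoiding $d$, and let $h$ be its segment with $d$ in the
  interior. This segment is long. Let $g_{i+1}=[c,d_0]$ be a maximal
  piece containing $h$. Then $c<d<d_0$, and $c_0<c$ because $g_i$ is
  maximal. So $h$ does not start at $b$, and hence starts at a neighbour
  of $z$. It follows that $[c,d]$ is long, and $g_i$ and $g_{i+1}$
  cross.

  The sequence starts at $b$ and eventually reaches $a'$. Since
  $\sigma(C)\neq0$, Lemma~\ref{lem:ends} shows that two consecutive
  pieces $g=[c_0,d]$ and $g'=[c,d_0]$ have different values. By
  Lemma~\ref{lem:cross}, their respective owners $y$ and $y'$ are in $Z$
  and satisfy $f(y)=f(y')$. Write $f$ for this vertex. Let $J$ be the
  edge $yy'$ if it exists, and the path $yfy'$ otherwise. Since $J$ and
  $[c,d]$ form a hole,
  \[
    \sigma(J)=\val(g')-\val(g)\neq0 .
  \]
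  We use two observations about this configuration.
  \begin{itemize}
  \item[(a)] Let $h$ be a piece owned by $x$, or by some $z\in Z$ with
    $f(z)\neq f$. Suppose that $c$ is interior to $h$ and the part of
    $h$ from $c$ onward is long. As $g'$ is maximal, $h$ ends before
    $d_0$. So $h$ crosses $g'$, and $\val(h)=\val(g')$. Symmetrically,
    if $d$ is interior to $h$ and the part of $h$ up to $d$ is long,
    then $h$ crosses $g$, and $\val(h)=\val(g)$.
  \item[(b)] Let $u\in Z\cup\{x\}$ be anticomplete to $\{y,y',f\}$, with
    first neighbour $p$ and last neighbour $p'$ in $[c,d]$. Suppose that
    $\vin(u,p)=\val(g')$, that $\vout(u,p')=\val(g)$, and that one of
    $[c,p]$ and $[p',d]$ is long. Then $p$ and $p'$ are equal or
    adjacent. Indeed, the $y'u$-link $[c,p]$ and the $uy$-link $[p',d]$
    have label $0$ by~\eqref{eq:link}. If they were anticomplete, they
    would form with $u$ and $J$ a hole of label $\sigma(J)\neq0$.
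  \end{itemize}

  The vertex $x$ has a neighbour in $[c,d]$, since otherwise (a) would
  give two different values to its segment containing $[c,d]$. Let $p$
  and $p'$ be its first and last neighbours there. The links $[c,p]$ and
  $[p',d]$ have label $0$ by Fact~\ref{fact:zero}, so
  $\vin(x,p)=\val(g')$ and $\vout(x,p')=\val(g)$.

  \smallskip\noindent
  \emph{Case 1: one of $[c,p]$ and $[p',d]$ is long.} By (b), $p$ and
  $p'$ are equal or adjacent. We claim that $S=\{f,p,p'\}$ pierces $Z$.
  Suppose that $z\in Z$ avoids $S$. Then $f(z)\neq f$, and $z$ has a
  segment $h=[e,e']$ with $p$ and $p'$ in its interior. This segment is
  a piece.

  If $e\geq c$, then $[e,p]$ is an $xz$-link, so
  $\val(h)=\vout(z,e)=\vin(x,p)=\val(g')$. If $e<c$, then $[c,e']$ is
  long, because it either contains $p$ and a neighbour of $z$, or
  contains $[c,d]$. So (a) gives $\val(h)=\val(g')$ again. The symmetric
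  argument at $e'$ gives $\val(h)=\val(g)$, a contradiction.

  \smallskip\noindent
  \emph{Case 2: both $[c,p]$ and $[p',d]$ are short.} Then
  $[c,p]\subseteq B(c)$ and $[p',d]\subseteq B(d)$. Let $z\in Z$ avoid
  $\{c,d,f\}$. Its segment $h_z$ containing $c$ has both $c$ and $p$ in
  its interior, and is long from $c$ onward. So $h_z$ is a piece, and by
  (a) it crosses $g'$ and has value $\val(g')$. Likewise, its segment
  $h_z'$ containing $d$ is a piece that crosses $g$ and has value
  $\val(g)$. By Lemma~\ref{lem:cross}, any edge from $z$ to $y$ or $y'$
  has label $0$.

  It remains to pierce the set $W$ of those $z\in Z$ that avoid
  $\{c,d,f\}$ and are adjacent to neither $y$ nor $y'$. If $W$ is empty,
  we take $S=\{c,d,f\}$. For $z\in W$, the segments $h_z$ and $h_z'$
  have different values, so $z$ has neighbours in $[c,d]$. The segment
  $h_z$ ends at the first of them, $p_z$, and $h_z'$ starts at the last,
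  $p_z'$. By (b), these two vertices are equal or adjacent.

  Fix $u\in W$ and take $S=\{c,d,f,p_u,p_u',f(u)\}$. Suppose that
  $z\in W$ avoids $S$. Then either $p_u'<p_z$ or $p_z'<p_u$. In the
  first case $h_z$ crosses $h_u'$, with the long overlap $[p_u',p_z]$.
  In the second case $h_u$ crosses $h_z'$, with the long overlap
  $[p_z',p_u]$. In both cases the crossing pieces have the different
  values $\val(g')$ and $\val(g)$, although $f(z)\neq f(u)$. This
  contradicts Lemma~\ref{lem:cross}, so $S$ pierces $W$. \qed
\end{proof}

Finally, we use the condition on triangles in (A1).

\begin{lemma}
  \label{lem:class}
  Each class is pierced by at most $18$ vertices.
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem:pair} to the whole class $Z$. If the resulting
  set $S$ pierces $Z$, we are done. Otherwise we obtain $y$ and $y'$.
  Let $Z_y$ be the set of members of $Z$ joined to $y$ by an edge of
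  label $0$, and define $Z_{y'}$ in the same way. Every member of $Z$
  that avoids $S$ lies in $Z_y\cup Z_{y'}$.

  No edge of label $0$ joins two members of $Z_y$, since with $y$ it
  would form a triangle forbidden by (A1). Hence the set given by
  Lemma~\ref{lem:pair} for $Z_y$ must pierce $Z_y$. The same holds for
  $Z_{y'}$. Together with $S$, these two sets pierce $Z$. \qed
\end{proof}

The two classes and the vertices $a',a_1,b_1$ account for at most
$2\cdot18+3=39$ vertices. This proves Lemma~\ref{lem:piercing}, and
completes the proofs of Theorem~\ref{thm:correctness} and
Corollary~\ref{cor:applications}.

\end{document}
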